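\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in,centering]{geometry}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\rist}{\operatorname{R}}
\newcommand{\cj}[2]{{}^{#1}#2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of the commutator lemma]{A short proof of the commutator lemma for confined subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of a group $G$ is confined if some finite subset of $G\setminus\{1\}$ meets all of its conjugates. Le Boudec and Matte Bon showed that when $G$ is a group of homeomorphisms of a Hausdorff space, every confined subgroup contains the derived subgroup of the rigid stabilizer of a non-empty open set. We give a short and self-contained proof, which consists of two applications of the pigeonhole principle and one commutator. The method also yields a sharper form of their commutator lemma for actions on sets.
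\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. A subgroup $H\le G$ is called \textbf{confined} if there is a finite set $P\subset G\setminus\{1\}$, called a \textbf{confining subset}, that meets every conjugate of $H$. In terms of the space $\sub(G)\subset\{0,1\}^G$ of subgroups of $G$, this means that the conjugates of $H$ stay outside a neighbourhood of the trivial subgroup. Examples include the non-trivial normal subgroups, and more generally the members of non-trivial uniformly recurrent subgroups \cite{GW}. The notion comes from the theory of group rings of locally finite groups \cite{HZ}, and it also enters Kennedy's characterization of $C^*$-simplicity \cite{Ken}.

When $G$ is a group of homeomorphisms of a space $X$, the \textbf{rigid stabilizer} $\rist_G(U)$ of $U\subset X$ consists of the elements of $G$ that fix every point outside $U$. We write $\rist_G(U)'$ for its derived subgroup. By the classical commutator lemma, used already by Higman \cite{Hig}, a normal subgroup contains $\rist_G(U)'$ as soon as one of its elements moves $U$ off itself. The purpose of this note is to give a short proof of the following generalization.

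\begin{thm}[Le Boudec--Matte Bon {\cite[Theorem 1.1]{LBMB}}] \label{t-main}
Let $X$ be a Hausdorff space and $G\le\homeo(X)$. Every confined subgroup $H$ of $G$ contains $\rist_G(U)'$ for some non-empty open subset $U$ of $X$.
\end{thm}

The same proof covers the more general form \cite[Theorem 4.5]{LBMB}, which allows several subgroups, not necessarily contained in $G$ (Theorem \ref{t-homeo}). It also shows that $U$ can be taken from a finite list that depends only on $G$ and $P$ (Remark \ref{r-uniform}).

Theorem \ref{t-main} was preceded by versions requiring proximality assumptions on the action \cite{LBMB-dyn,MB}, and by Zheng's analogue for invariant random subgroups \cite{Zheng}. The proof in \cite{LBMB} runs as follows. Involutions are first removed from $P$, by a compactness argument in the space of subgroups together with a lemma excluding confined subgroups of exponent $2$. This makes it possible to build a system of open sets called a displacement configuration. B.~H.~Neumann's covering lemma and the triviality of the FC-centers of rigid stabilizers are then combined with an analysis of the supports of several auxiliary subgroups. The outcome is a non-trivial subgroup of $H$ that lies in a rigid stabilizer and whose normalizer there has finite index. Two applications of the classical commutator lemma finish the argument.

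The proof below needs none of these ingredients. It has two steps.
\begin{enumerate}[label=\Roman*)]
\item There are $\sigma\in P$ and a non-empty open set $V$, disjoint from $\sigma(V)$, such that the conjugates of $\sigma$ under $\rist_G(V)$ lie in at most $|P|$ right cosets of $H$ (Proposition \ref{p-cosets}). From this point on, the other elements of $P$ play no role.
\item This finiteness alone implies that for a suitable $U\subset V$, each commutator of two elements of $\rist_G(U)$ is a commutator of two elements of $H$ (Proposition \ref{p-commutator}).
\end{enumerate}

Several of the devices we use are not new. Conjugating $P$ by a product of rigid stabilizers, and dividing two conjugates of the same element, is the starting point of \cite[Proposition 3.8]{LBMB-dyn} and of \cite[Section 3]{LBMB}. The commutator of two elements whose supports overlap in a single piece is the mechanism of the classical lemma, and it appears in a form close to ours in \cite[Proposition 5.28]{LBMB}. An auxiliary element of a rigid stabilizer is used to create a third disjoint open set in Francoeur's triple commutator lemma \cite[Lemma A.1]{CLB}. Zheng's proof also passes through the finiteness of a set of cosets, which there comes from an invariant measure. Finally, the count in step I is a finite version of a classical argument about partitions of a product of sets (compare \cite{Kur}). What we add is the statement in step I and the direct passage from it to the theorem. The key point is to compare two conjugating elements that differ in \emph{only one} factor of the product, so that all the other factors cancel.

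\subsection*{Organization.} Section \ref{s-prelim} fixes the notation and records some elementary facts. Theorem \ref{t-main} is proved in Section \ref{s-homeo}. Section \ref{s-sets} is a complement, not needed for Theorem \ref{t-main}, in which the same cancellation is used to recover and sharpen the commutator lemma of \cite{LBMB} for actions on sets.

\section{Preliminaries} \label{s-prelim}

\subsection{Confining families}

We write $\cj{g}{\sigma}=g\sigma g^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. Recall that $x$ and $y$ lie in the same right coset of a subgroup $H$ if and only if $xy^{-1}\in H$.

\begin{defin}
Let $G,H_1,\ldots,H_r$ be subgroups of a group $L$, and let $\sigma_1,\ldots,\sigma_r$ be non-trivial elements of $L$. Repetitions are allowed. We call $(\sigma_i,H_i)_{i\le r}$ a \textbf{confining family} for $G$ if for every $g\in G$ there is $i$ such that $\cj{g}{\sigma_i}\in H_i$.
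\end{defin}

If $H\le G$ has confining subset $P$, then the pairs $(\sigma,H)$ with $\sigma\in P$ form a confining family, because $P$ meets $g^{-1}Hg$ for all $g\in G$. Likewise, if a tuple $(H_1,\ldots,H_n)$ is confined by $G$ in the sense of \cite[Definition 3.2]{LBMB}, with confining subset $P$, then the $n|P|$ pairs $(\sigma,H_k)$ form a confining family.

\subsection{Supports}

A permutation is \textbf{supported} in a set $V$ if it fixes every point outside $V$. Permutations supported in disjoint sets commute, and this gives the two identities that we need. First, if $\sigma(V)\cap V=\varnothing$ and $a,b$ are supported in $V$, then
\begin{equation} \label{e-quotient}
(\cj{a}{\sigma})(\cj{b}{\sigma})^{-1}=a\,(\sigma a^{-1}b\sigma^{-1})\,b^{-1}=ab^{-1}\cdot\cj{\sigma}{(a^{-1}b)},
\end{equation}
where the factor $\cj{\sigma}{(a^{-1}b)}$ is supported in $\sigma(V)$. Second, if $a,b$ are supported in $U$, $u$ is supported in $E$ and $v$ is supported in $F$, where $U,E,F$ are pairwise disjoint, then
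\begin{equation} \label{e-comm}
[au,bv]=[a,b].
\end{equation}

\subsection{Micro-supported actions}

Let $X$ be a Hausdorff space. A group $G\le\homeo(X)$ is \textbf{micro-supported} if $\rist_G(U)\ne\{1\}$ for all non-empty open $U$. In that case $X$ has no isolated point, since only the identity is supported in a singleton. Every non-empty open set is then infinite, and so contains any finite number of pairwise disjoint non-empty open sets. The next lemma is standard.

\begin{lem} \label{l-disjoint}
Let $\sigma_1,\ldots,\sigma_r$ be non-trivial homeomorphisms of a Hausdorff space without isolated points. There are non-empty open sets $V_1,\ldots,V_r$ such that the $2r$ sets $V_i,\sigma_i(V_i)$ are pairwise disjoint.
\end{lem}

\begin{proof}
The set of points moved by $\sigma_i$ is open and non-empty, hence infinite. So we can choose $x_1,\ldots,x_r$ successively, avoiding finitely many points each time, so that the $2r$ points $x_i,\sigma_i(x_i)$ are distinct. Separate them by pairwise disjoint open sets $O_i\ni x_i$ and $O_i'\ni\sigma_i(x_i)$, and put $V_i=O_i\cap\sigma_i^{-1}(O_i')$.
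\end{proof}

\section{Commutator lemma for groups of homeomorphisms} \label{s-homeo}

Throughout this section $X$ is a Hausdorff space and $G\le\homeo(X)$. Confining families and cosets are taken in $\homeo(X)$. For $\sigma\in\homeo(X)$ and $V\subset X$ we set
\[ C(\sigma,V)=\{\cj{a}{\sigma} : a\in\rist_G(V)\}. \]

\subsection{Finitely many cosets}

\begin{prop} \label{p-cosets}
Let $(\sigma_i,H_i)_{i\le r}$ be a confining family for $G$, and let $V_1,\ldots,V_r\subset X$ be such that the $2r$ sets $V_i,\sigma_i(V_i)$ are pairwise disjoint. Then for some $i$, the set $C(\sigma_i,V_i)$ meets at most $r$ right cosets of $H_i$.
\end{prop}

\begin{proof}
Suppose not. Then for each $i$ there is a set $T_i\subset\rist_G(V_i)$ of cardinality $r+1$ such that the elements $\cj{a}{\sigma_i}$, $a\in T_i$, lie in distinct right cosets of $H_i$.

For each tuple $(a_1,\ldots,a_r)\in T_1\times\cdots\times T_r$, choose $i$ such that the product $a_1\cdots a_r$ conjugates $\sigma_i$ into $H_i$, and label the tuple by $\bigl(i,(a_j)_{j\ne i}\bigr)$. There are $(r+1)^r$ tuples and only $r(r+1)^{r-1}$ possible labels, so two distinct tuples have the same label $\bigl(i,(a_j)_{j\ne i}\bigr)$. Let $a\ne b$ be their $i$-th coordinates, and let $z=\prod_{j\ne i}a_j$. Then $\cj{za}{\sigma_i}$ and $\cj{zb}{\sigma_i}$ belong to $H_i$, and therefore
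\[ z\,(\cj{a}{\sigma_i})(\cj{b}{\sigma_i})^{-1}\,z^{-1}\in H_i. \]
By \eqref{e-quotient}, the element $(\cj{a}{\sigma_i})(\cj{b}{\sigma_i})^{-1}$ is supported in $V_i\cup\sigma_i(V_i)$, so it commutes with $z$. Hence it belongs to $H_i$, contrary to the choice of $T_i$.
\end{proof}

\subsection{From cosets to commutators}

\begin{prop} \label{p-commutator}
Assume that $G$ is micro-supported. Let $H\le\homeo(X)$, let $\sigma\in\homeo(X)$, and let $V$ be a non-empty open set disjoint from $\sigma(V)$. If $C(\sigma,V)$ meets at most $r<\infty$ right cosets of $H$, then $\rist_G(U)'\le H$ for some non-empty open $U\subset V$.
\end{prop}

\begin{proof}
Pick $s\ne1$ in $\rist_G(V)$ and a non-empty open set $W\subset V$ disjoint from $s(W)$, and put $\tau=s^{-1}\sigma s$. Since $s(W)\subset V$ and $s$ fixes $\sigma(V)$ pointwise, we have $\tau(W)=\sigma(s(W))$. Hence
\[ W,\quad \sigma(W),\quad \tau(W)\quad\text{are pairwise disjoint.} \]

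Choose pairwise disjoint non-empty open sets $U_1,\ldots,U_{2r+1}\subset W$. The sets $C(\sigma,U_j)$ and $C(\tau,U_j)$ are all contained in $C(\sigma,V)$. For each right coset $K$ of $H$ that meets $C(\sigma,V)$, cross out the smallest $j$ such that $K$ meets $C(\sigma,U_j)$ and the largest $j$ such that $K$ meets $C(\tau,U_j)$, whenever they exist. At most $2r$ indices are crossed out. Let $j$ be an index that remains, and set $U=U_j$.

Let $a,b\in\rist_G(U)$. By the choice of $j$, the right coset of $\cj{a}{\sigma}$ contains $\cj{c}{\sigma}$ for some $c\in\rist_G(U_p)$ with $p<j$, and the right coset of $\cj{b}{\tau}$ contains $\cj{d}{\tau}$ for some $d\in\rist_G(U_q)$ with $q>j$. By \eqref{e-quotient}, the group $H$ therefore contains
\[ (\cj{a}{\sigma})(\cj{c}{\sigma})^{-1}=au \qquad\text{and}\qquad (\cj{b}{\tau})(\cj{d}{\tau})^{-1}=bv, \]
where $u=c^{-1}\cdot\cj{\sigma}{(a^{-1}c)}$ is supported in $U_p\cup\sigma(W)$ and $v=d^{-1}\cdot\cj{\tau}{(b^{-1}d)}$ is supported in $U_q\cup\tau(W)$. These two sets are disjoint from each other and from $U$. So \eqref{e-comm} gives $[a,b]=[au,bv]\in H$.
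\end{proof}

\subsection{The proof of Theorem \ref{t-main}}

Taking the pairs $(\sigma,H)$ with $\sigma\in P$ in the next statement gives Theorem \ref{t-main}.

\begin{thm} \label{t-homeo}
Let $X$ be a Hausdorff space, let $G\le\homeo(X)$, and let $(\sigma_i,H_i)_{i\le r}$ be a confining family for $G$ in $\homeo(X)$. Then $\rist_G(U)'\le H_i$ for some $i$ and some non-empty open subset $U$ of $X$.
\end{thm}

\begin{proof}
If $G$ is not micro-supported, take $U$ with $\rist_G(U)=\{1\}$. Otherwise choose $V_1,\ldots,V_r$ by Lemma \ref{l-disjoint}, choose $i$ by Proposition \ref{p-cosets}, and apply Proposition \ref{p-commutator} to $H_i$, $\sigma_i$ and $V_i$.
\end{proof}

\begin{remark} \label{r-uniform}
The sets $V_i$, and the $2r+1$ sets $U_j$ inside each of them, were chosen without reference to the subgroups $H_i$. So for each $P\subset G\setminus\{1\}$ of cardinality $r$, there is a list of at most $r(2r+1)$ non-empty open sets such that every subgroup with confining subset $P$ contains $\rist_G(U)'$ for some $U$ in the list. In particular, one finite list serves for all the conjugates of a confined subgroup.
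\end{remark}

\section{Commutator lemma for actions on sets} \label{s-sets}

In \cite{LBMB}, Theorem \ref{t-main} is deduced from a statement about permutation groups, which has applications of its own \cite{LBMB-ht}. Since Section \ref{s-homeo} bypasses that statement, we show here that it too has a short proof. The version below needs no hypothesis on the rigid stabilizers.

\begin{thm} \label{t-sets}
Let $G\le\Sym(\Omega)$, and let $(\sigma_i,H_i)_{i\le r}$ be a confining family for $G$ in $\Sym(\Omega)$. Let $\Omega_1,\ldots,\Omega_r$ be subsets of $\Omega$ such that:
\begin{enumerate}[label=\roman*)]
\item any two of them are equal or disjoint;
\item for each $i$, the set $\sigma_i(\Omega_i)$ is disjoint from $\sigma_i^{-1}(\Omega_i)$ and from $\Omega_1\cup\cdots\cup\Omega_r$.
\end{enumerate}
Then there are $i$ and a subgroup $D$ of index at most $r$ in $\rist_G(\Omega_i)$ such that $D'\le H_i$.
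\end{thm}

Here, as in \cite{LBMB}, we use B.~H.~Neumann's lemma \cite{Neu}: \emph{no group is a union of finitely many cosets of subgroups of infinite index}. It enters through the following consequence.

\begin{lem} \label{l-sample}
Let $A$ be a group, and let $\mathcal D$ be a finite set of subgroups of $A$, each of index greater than $r$ (possibly infinite). There is a finite non-empty set $T\subset A$ such that $|T\cap Da|\le|T|/(r+1)$ for all $D\in\mathcal D$ and $a\in A$.
\end{lem}

\begin{proof}
Let $B$ be the intersection of the finite index members of $\mathcal D$, with $B=A$ if there are none. If all members have finite index, take for $T$ a right transversal of $B$. Otherwise, note that no right coset of $B$ is covered by finitely many right cosets of infinite index subgroups, since finitely many translates of such a cover would cover $A$. So we can pick, one at a time, $r+1$ elements in each right coset of $B$, in such a way that no two of all the chosen elements lie in the same right coset of an infinite index member of $\mathcal D$. Let $T$ be the set of chosen elements. If $D\in\mathcal D$ has finite index then $|T\cap Da|=|T|/(A:D)$, and otherwise $|T\cap Da|\le1\le|T|/(r+1)$.
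\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sets}]
Put $E_i=\Omega\setminus(\Omega_i\cup\sigma_i(\Omega_i))$, so that $\sigma_i^{-1}(\Omega_i)\subset E_i$ by ii). Let $D_i$ be the set of $a\in\rist_G(\Omega_i)$ for which there exist $u$ supported in $\sigma_i(\Omega_i)$ and $v$ supported in $E_i$ with $au\in H_i$ and $av\in H_i$. This is a subgroup, and $D_i'\le H_i$ by \eqref{e-comm}. It remains to show that some $D_i$ has index at most $r$ in $\rist_G(\Omega_i)$.

Suppose not, and let $\Sigma_1,\ldots,\Sigma_m$ be the distinct sets among the $\Omega_i$. For each $k$, let $T_k\subset\rist_G(\Sigma_k)$ be given by Lemma \ref{l-sample} for the subgroups $D_i$ with $\Omega_i=\Sigma_k$. There is $i$ such that $a_1\cdots a_m$ conjugates $\sigma_i$ into $H_i$ for a proportion at least $1/r$ of the tuples $(a_1,\ldots,a_m)\in T_1\times\cdots\times T_m$. Let $k$ be such that $\Omega_i=\Sigma_k$. By averaging, we can fix the coordinates other than the $k$-th, with product $z$, so that
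\[ Y=\{a\in T_k : \cj{za}{\sigma_i}\in H_i\} \]
has at least $|T_k|/r$ elements. The element $z$ is supported in $E_i$ by i) and ii).

For $a,b\in Y$, put $x=\cj{za}{\sigma_i}$ and $y=\cj{zb}{\sigma_i}$. Applying \eqref{e-quotient} to $\sigma_i$ and to $\sigma_i^{-1}$, and conjugating by $z$, we see that $H_i$ contains
\[ xy^{-1}=ab^{-1}\cdot\cj{\sigma_i}{(a^{-1}b)} \qquad\text{and}\qquad x^{-1}y=ab^{-1}\cdot\cj{z\sigma_i^{-1}}{(a^{-1}b)}. \]
The last factors are supported in $\sigma_i(\Omega_i)$ and in $z\sigma_i^{-1}(\Omega_i)\subset E_i$ respectively, so $ab^{-1}\in D_i$. Thus $Y$ lies in a single right coset of $D_i$, and $|Y|\le|T_k|/(r+1)$. This is a contradiction.
\end{proof}

\begin{remark}
Theorems 3.19 and 3.21 of \cite{LBMB} follow, with the same bound $r=n|P|$ on the index. These theorems assume that the sets $\Omega_i$ form a displacement configuration, a condition that includes i) and ii). They also assume that each group $\rist_G(\Omega_i)$ is non-trivial and has no non-trivial conjugacy class of cardinality at most $r$. Under this assumption $D$ cannot be abelian. Indeed, its elements would then have at most $r$ conjugates, so $D$ would be trivial and $\rist_G(\Omega_i)$ would have order at most $r$, which the assumption excludes. So $D'$ is a non-trivial subgroup of $H_i\cap\rist_G(\Omega_i)$ whose normalizer in $\rist_G(\Omega_i)$ has index at most $r$. This is the conclusion of those theorems.
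\end{remark}

\end{document}
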